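\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mix}{\mathrm{Mix}}

\title{Infinitely divisible automorphisms without the Kolmogorov group property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
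\maketitle

\begin{abstract}
We show that an automorphism which is infinitely divisible in the sense of Katok and Thouvenot need not have the Kolmogorov group property of the spectrum. This answers a question from the survey of Kanigowski and Lema\'nczyk. Our main example is mixing and is an $n$-th Cartesian power for every $n$. Its maximal spectral type is the sum of $\sigma_q$ over rational $q\in[0,1]$, where $(\sigma_q)$ is a convolution semigroup of pairwise singular types. No non-trivial factor of this automorphism has the group property, and it is disjoint from all ergodic infinitely divisible stationary processes. We also prove that the group property does hold when the decomposition into independent factors is both homogeneous and continuous. The main example and a second one, of rank one, show that neither assumption can be removed.
\end{abstract}

\tableofcontents

\section{Introduction}
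This paper concerns the spectrum of dynamical systems which can be split into arbitrarily small independent factors. The eigenvalues of an ergodic automorphism form a group. The counterpart of this fact for the maximal spectral type $\sigma_T$ is the relation $\sigma_T\ast\sigma_T\ll\sigma_T$, called the \emph{Kolmogorov group property}. It is satisfied by Gaussian systems and Poisson suspensions, whose maximal spectral types have the form $\sum_{n\geq0}\rho^{\ast n}/n!$. Katok and Thouvenot considered an abstract version of the divisibility behind these two constructions. They called an automorphism \emph{infinitely divisible} (ID) if it has a binary tree of factors in which every factor is the independent join of its two successors and the intersection along every branch is trivial (see Section~\ref{sec:def}). In unpublished work they found ID automorphisms with discrete spectrum, and also weakly mixing ones of rank one. Kanigowski and Lema\'nczyk~\cite{KL} report these results and ask whether ID automorphisms have the group property.

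We show that the answer is negative. We construct a mixing ID automorphism $T$ which is an $n$-th Cartesian power for every $n$ and satisfies
$$
\sigma_T\sim\sum_{q\in\Q\cap[0,1]}\sigma_q,\qquad
\sigma_p\ast\sigma_q\sim\sigma_{p+q},\qquad
\sigma_p\perp\sigma_q\ \text{ for }p\neq q
$$
(Theorem~\ref{th:mix}). Thus its spectrum consists of the fractional convolution powers of a single type, cut off at exponent one. As a consequence, the group property fails for every non-trivial factor of every Cartesian power of $T$. We also identify what is missing from the definition. The group property holds if the factors on each level of the tree are isomorphic (\emph{homogeneity}) and the complements of the factors along each branch generate the whole $\sigma$-algebra (\emph{continuity}); see Proposition~\ref{pr:pos}. The mixing example is homogeneous, and Theorem~\ref{th:rank} gives a weakly mixing counterexample of rank one which is continuous. Both are obtained by alternating two approximations. Approximation by a Bernoulli shift lets us split a factor so that given functions depend on many of the new coordinates. Approximation by automorphisms with singular convolutions then makes this dependence visible in the spectrum.

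The failure of the group property for general automorphisms has a long history. The first counterexamples to Kolmogorov's conjecture are due to Katok and Stepin~\cite{KS}. Stepin~\cite{St} proved that the convolution powers of the reduced maximal spectral type of a typical automorphism are pairwise singular, and del Junco and Lema\'nczyk~\cite{JL} extended this to the types of its powers. Mixing examples were given by Ryzhikov~\cite{Ry} and Ageev~\cite{Ag}; see also~\cite{Ry24}. Such complete singularity cannot occur in a product of two non-trivial weakly mixing systems, so these examples are not ID. We use them as approximations, in the mixing case by means of Tikhonov's metric~\cite{Ti} and a density theorem of Bashtanov~\cite{Ba}. The idea of producing non-classical factorizations of a probability space by iterating maps along a tree is due to Tsirelson and Vershik~\cite{TV}, and the sets of coordinates which we follow are the spectral sets of Tsirelson's theory~\cite{Ts}. Our task is to make such a factorization invariant under an automorphism with a controlled spectrum.

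Lema\'nczyk, Parreau and Roy~\cite{LPR} showed that systems generated by ergodic ID stationary processes are factors of ID automorphisms. In the last section we prove that our mixing example is disjoint from all such processes. Disjointness from ID processes was derived from singularity to convolutions in~\cite{LPR} and, for convolutions of higher order, by Ku\l aga-Przymus and Parreau~\cite{KP}. Those criteria require a single order for the whole spectrum, which is impossible for a weakly mixing ID automorphism. We give a criterion in which the order may depend on the function.

\section{Definitions}\label{sec:def}

\subsection{Spectral theory}
We fix a non-atomic standard probability space $(X,\cB,\mu)$ and write the circle $\T$ multiplicatively. For an automorphism $T$ we put $U_Tf=f\circ T$, and $L^2_0$ denotes the space of zero mean functions. The spectral measure of a vector $f$ is denoted by $\sigma_f$, and the maximal spectral type of $U_T$ by $\sigma_T$. The maximal spectral type on $L^2_0$ is called \emph{reduced}. We write $\sim$ for equivalence of measures, take countable sums of types with positive summable weights, and set $\rho^{\ast0}=\delta_1$.

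\begin{definition}
An automorphism $T$ has the \emph{group property} if $\sigma_T\ast\sigma_T\ll\sigma_T$.
\end{definition}

We use the following standard facts. The maximal spectral type of a tensor product of unitary operators is the convolution of their types, and $\sigma_{f\otimes g}=\sigma_f\ast\sigma_g$. If a bounded operator $A$ intertwines two unitary operators, then $\sigma_{Af}\ll\sigma_f$. The measure $\sigma_f$ is continuous in total variation as a function of $f$. For fixed $f$, it is weak$^*$ continuous as a function of the unitary operator, taken with the strong topology.

For finite positive measures $\alpha,\beta$ on $\T$ let
$$
\omega(\alpha,\beta)=\inf\Big\{\int\varphi\,d\alpha+\int(1-\varphi)\,d\beta\colon\ \varphi\in C(\T),\ 0\leq\varphi\leq1\Big\}.
$$
Then $\omega(\alpha,\beta)=0$ exactly when $\alpha\perp\beta$. The function $\omega$ is Lipschitz in total variation, and each set $\{\omega<\varepsilon\}$ is weak$^*$ open.

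\subsection{Splittings}
Given integers $r_0,r_1,\ldots\geq2$, let $W_k=\prod_{i<k}\{1,\dots,r_i\}$ and $n_k=\#W_k$. Let $\Omega=\prod_{i\geq0}\{1,\dots,r_i\}$, and let $m$ be the product of the uniform measures. The cylinder defined by a word $w\in W_k$ is denoted by $[w]$, and $\eta|k\in W_k$ is the initial segment of $\eta\in\Omega$.

\begin{definition}
A \emph{splitting} of $T$ is a family of invariant sub-$\sigma$-algebras $\cB_w$, $w\in\bigcup_kW_k$, such that $\cB_\emptyset=\cB$ and, for $w\in W_k$, the factors $\cB_{w1},\dots,\cB_{wr_k}$ are independent and generate $\cB_w$. For a clopen set $C\subset\Omega$ we put $\cB_C=\bigvee_{[w]\subset C}\cB_w$. The splitting is
\begin{itemize}
\item \emph{infinitesimal} if $\bigcap_k\cB_{\eta|k}$ is trivial for every $\eta\in\Omega$;
\item \emph{continuous} if $\bigvee_k\cB_{\Omega\setminus[\eta|k]}=\cB$ for every $\eta\in\Omega$;
\item \emph{homogeneous} if for all words $w,w'$ of the same length there is an isomorphism of $T|_{\cB_w}$ onto $T|_{\cB_{w'}}$ which carries each $\cB_{wv}$ to $\cB_{w'v}$.
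\end{itemize}
\end{definition}

\begin{definition}[Katok and Thouvenot, see~\cite{KL,LPR}]
An ergodic automorphism is \emph{infinitely divisible} if it has an infinitesimal splitting with all $r_k=2$.
\end{definition}

\begin{remark}\label{re:id}
The restriction $r_k=2$ is irrelevant. Indeed, $\Omega$ is homeomorphic to $\{0,1\}^{\mathbb N}$, and we may use the factors $\cB_C$ where $C$ runs over the images of the binary cylinders. Moreover, a continuous splitting is infinitesimal: a set in $\bigcap_k\cB_{\eta|k}$ is independent of an increasing sequence of $\sigma$-algebras which generates $\cB$, and hence of itself.
\end{remark}

For every $k$ a splitting gives an orthogonal decomposition into invariant subspaces
\begin{equation}\label{eq:dec}
L^2(X)=\bigoplus_C L^k_C,\qquad L^k_C=\bigotimes_{w\in W_k,\ [w]\subset C}L^2_0(\cB_w),
\end{equation}
where $C$ runs over the unions of cylinders of length $k$. The empty union corresponds to the constants. For $w\in W_k$ let
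$$
P_wf=f-E(f|\cB_{\Omega\setminus[w]}).
$$
This is the orthogonal projection onto the sum of those $L^k_C$ for which $[w]\subset C$.

\subsection{Spaces of automorphisms}
Let $\Aut$ be the group of automorphisms of $(X,\cB,\mu)$ with the weak topology, and let $\Mix$ be the set of mixing automorphisms with the \emph{leash topology}. A base of neighbourhoods of $T$ in $\Mix$ is formed by the sets
\begin{equation}\label{eq:leash}
\Big\{S\colon\ \sup_{n\in\Z}|\mu(S^{-n}A\cap A')-\mu(T^{-n}A\cap A')|<\varepsilon\ \text{ for all }A,A'\in\cP\Big\},
\end{equation}
where $\cP$ is a finite partition and $\varepsilon>0$. A base in $\Aut$ is obtained by keeping only $n=1$. In both spaces, conjugation by a fixed isomorphism is continuous. So is the formation of finite Cartesian products, as one sees by checking~\eqref{eq:leash} on rectangles.

The space $\Aut$ is completely metrizable, and the conjugacy class of every aperiodic automorphism is dense in it~\cite{Ha}. It is well known that the weakly mixing automorphisms and the automorphisms of rank one form $G_\delta$ subsets of $\Aut$. We need three further results.

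\begin{theorem}[Tikhonov~\cite{Ti}, Bashtanov~\cite{Ba}]\label{th:TB}
The space $\Mix$ is completely metrizable, and the conjugacy class of each of its elements is dense in it.
\end{theorem}

\begin{theorem}[Ryzhikov~\cite{Ry}, Ageev~\cite{Ag}]\label{th:RA}
There is a mixing automorphism whose reduced maximal spectral type $\rho$ satisfies $\rho^{\ast a}\perp\rho^{\ast b}$ for all $a\neq b$.
\end{theorem}

These authors construct mixing automorphisms all of whose symmetric powers have simple spectrum. This implies the singularity stated above; see e.g.~\cite{KP}.

\begin{theorem}[del Junco and Lema\'nczyk~\cite{JL}]\label{th:JL}
There is a weakly mixing automorphism $R$ with the following property. If $\rho_i$ is the reduced maximal spectral type of $R^i$, $i\geq1$, then
$\rho_{i_1}\ast\dots\ast\rho_{i_a}\perp\rho_{j_1}\ast\dots\ast\rho_{j_b}$
unless $(i_1,\dots,i_a)$ is a rearrangement of $(j_1,\dots,j_b)$.
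\end{theorem}

\section{General results}

\subsection{A sufficient condition for the group property}

\begin{proposition}\label{pr:pos}
An automorphism which has a homogeneous continuous splitting has the group property.
\end{proposition}
\begin{proof}
Let $\rho_k$ be the reduced maximal spectral type shared by the factors $\cB_w$, $w\in W_k$. The type of $L^k_C$ is $\rho_k^{\ast n_km(C)}$, so $\sigma_T\sim\sum_{a=0}^{n_k}\rho_k^{\ast a}$.

Take $f$ with $\sigma_f\sim\sigma_T$ and let $f^k_C$ be its components in~\eqref{eq:dec}. By continuity of the splitting and dominated convergence,
$$
\sum_Cm(C)\|f^k_C\|^2=\frac1{n_k}\sum_{w\in W_k}\|P_wf\|^2=\int_\Omega\|P_{\eta|k}f\|^2\,dm(\eta)\longrightarrow0.
$$
Hence the functions $f_k=\sum_{m(C)\leq1/2}f^k_C$ converge to $f$. They satisfy
$$
\sigma_{f_k}\ast\sigma_{f_k}\ll\sum_{a=0}^{n_k}\rho_k^{\ast a}\sim\sigma_T.
$$
The left-hand side tends to $\sigma_f\ast\sigma_f$ in total variation, so $\sigma_f\ast\sigma_f\ll\sigma_T$.
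\end{proof}

\subsection{Replacing a factor map by an isomorphism}
Call a sub-$\sigma$-algebra $\cA$, not necessarily invariant, \emph{thin} if almost all conditional measures over $\cA$ are non-atomic. Finite algebras are thin, and a thin $\sigma$-algebra remains thin when finitely many sets are added to it. By Rokhlin's theorem~\cite{Ro}, if $\cA$ is thin then the space is isomorphic, over the quotient $X/\cA$, to $(X/\cA)\times[0,1]$ with the product measure.

\begin{lemma}\label{lm:iso}
Let $O$ be an open subset of $\Aut$ or of $\Mix$, and let $B\in O$. There is a finite partition $\cP$ with the following property. Let $B'$ be a mixing automorphism of a standard probability space $Y$, let $\pi\colon Y\to X$ be a factor map from $B'$ to $B$, and let $\cA\supset\cP$ be thin. Then there is a measure space isomorphism $\psi\colon Y\to X$ such that
$$
\psi^{-1}A=\pi^{-1}A\ \text{ for all }A\in\cA,\qquad \psi B'\psi^{-1}\in O.
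$$
\end{lemma}
\begin{proof}
Take $\cP$ from a basic neighbourhood of $B$ contained in $O$. The map $\pi$ sends the conditional measures over $\pi^{-1}\cA$ to those over $\cA$, so $\pi^{-1}\cA$ is thin as well. Therefore both $Y$ and $X$ are isomorphic over $X/\cA$ to $(X/\cA)\times[0,1]$. This gives $\psi$ with the first property. The automorphism $S=\psi B'\psi^{-1}$ is mixing, and
$\mu(S^{-n}A\cap A')=\mu(B^{-n}A\cap A')$ for all $n\in\Z$ and $A,A'\in\cP$. Hence $S\in O$.
\end{proof}

We will apply this lemma with $B$ isomorphic to the shift on $\T^{\Z}$ with Haar measure. Every non-empty open subset of $\Aut$ or $\Mix$ contains such a $B$.

\subsection{Passing to the limit}\label{sec:scheme}
Both examples are built by the same scheme, in one of two settings:
\begin{itemize}
\item[(A)] $\cS_k=\Aut^{W_k}$;
\item[(M)] $\cS_k=\Mix$, where $S\in\Mix$ is regarded as the constant family $(S)_{w\in W_k}$.
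\end{itemize}
We give each $\cS_k$ a complete compatible metric. A \emph{box} in $\cS_k$ is a product of non-empty open sets in setting (A), and any non-empty open set in setting (M).

At stage $k$ we will choose $r_k$ and isomorphisms $\psi_w\colon X^{r_k}\to X$ for $w\in W_k$. In setting (M) they are the same for all $w\in W_k$. They define a continuous map $D_k\colon\cS_{k+1}\to\cS_k$ by
$$
(D_k\bS)_w=\psi_w\,(S_{w1}\times\dots\times S_{wr_k})\,\psi_w^{-1}.
$$
The isomorphisms chosen before stage $k$ identify $X$ with $X^{W_k}$. We denote the coordinate $\sigma$-algebras by $\cB_w$, $w\in W_k$. Thus the spaces $L^k_C$ and the projections $P_w$ are known at the beginning of stage $k$, although the final automorphism is not. For $\bS\in\cS_k$ we put
$$
T_{\bS}=D_0D_1\cdots D_{k-1}\bS=\prod_{w\in W_k}S_w.
$$

Stage $k$ starts with a non-empty open set $O_k\subset\cS_k$; the set $O_0$ is arbitrary. It consists of three steps.
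\begin{enumerate}
\item Choose a non-empty open set $G_k\subset O_k$.
\item Choose a box $O'_k$ with closure in $G_k$ such that $O'_k$ and its images $D_j\cdots D_{k-1}(O'_k)$, $j<k$, have diameters at most $2^{-k}$.
\item Choose $r_k$ and the $\psi_w$ so that the open set $O_{k+1}=D_k^{-1}(O'_k)$ is non-empty.
\end{enumerate}
Step 2 is always possible, by continuity. Steps 1 and 3 will be specified in each construction.

\begin{lemma}\label{lm:limit}
If all the stages are carried out, there is $T\in O_0$ such that for every $k$ we have $T=T_{\bS_k}$ with $\bS_k\in G_k$. The family $(\cB_w)$ is a splitting of $T$. In setting (M), $T$ is mixing and this splitting is homogeneous.
\end{lemma}
\begin{proof}
Pick $\mathbf R_k\in O'_k$ for each $k$. For fixed $j$ the sets $D_j\cdots D_{k-1}(O'_k)$, $k>j$, decrease, lie in $O'_j$, and have diameters tending to zero. Hence $D_j\cdots D_{k-1}\mathbf R_k$ converges to some $\bS_j\in\overline{O'_j}\subset G_j$. By continuity $D_j\bS_{j+1}=\bS_j$, so $T=\bS_0$ equals $T_{\bS_j}$ for all $j$. In particular every $\cB_w$ is $T$-invariant. In setting (M), $T\in\Mix$, and identifying two coordinates of $X^{W_k}$ gives the isomorphism required for homogeneity.
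\end{proof}

\section{A mixing example with a homogeneous splitting}

\begin{lemma}\label{lm:split1}
Let $O\subset\Mix$ be non-empty and open, let $\cA\subset\cB$ be thin and let $r\geq2$. There exist an isomorphism $\psi\colon X^r\to X$, an automorphism $S\in\Mix$ and a non-trivial thin $\sigma$-algebra $\cA'$ such that $\psi S^{\times r}\psi^{-1}\in O$ and
\begin{equation}\label{eq:full}
f\circ\psi\in L^2_0(\cA')^{\otimes r}\quad\text{for all }f\in L^2_0(\cA).
\end{equation}
\end{lemma}
\begin{proof}
Identify $X$ with $\T^{\Z}$ so that the shift $B$ belongs to $O$. Let $S=B\times B$ act on $Y=\T^{\Z}\times\T^{\Z}$, and let $\cA'$ be generated by the first component. This $\sigma$-algebra is non-trivial and thin. Using the group law of $\T^{\Z}$, put
$$
\pi\big((y_1,z_1),\dots,(y_r,z_r)\big)=y_1y_2\cdots y_r.
$$
Then $\pi$ is a factor map from $S^{\times r}$ to $B$. For $f\in L^2_0(X)$ the function $f\circ\pi$ is $\cA'^{\otimes r}$-measurable. By invariance of Haar measure, its integral in any one of the $r$ variables vanishes. Hence $f\circ\pi\in L^2_0(\cA')^{\otimes r}$. It remains to apply Lemma~\ref{lm:iso} to $\pi$ and $\cA\vee\cP$, and to identify $Y$ with $X$.
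\end{proof}

\begin{theorem}\label{th:mix}
Every non-empty open subset of $\Mix$ contains an automorphism $T$ with the following properties.
\begin{enumerate}
\item[(i)] $T$ has a homogeneous infinitesimal splitting with $n_k=(k+1)!$. In particular $T$ is ID, and it is isomorphic to an $n$-th Cartesian power for every $n\geq1$.
\item[(ii)] There are non-zero spectral types $\sigma_q$, indexed by the rationals $q\geq0$, such that $\sigma_0=\delta_1$,
$$
\sigma_p\ast\sigma_q\sim\sigma_{p+q},\qquad \sigma_p\perp\sigma_q\ \text{ for }p\neq q,\qquad \sigma_T\sim\sum_{q\in\Q\cap[0,1]}\sigma_q.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
We use setting (M) with $r_k=k+2$, and take the given open set as $O_0$. Let $R$ be the automorphism from Theorem~\ref{th:RA}, with reduced type $\rho$. Fix a dense sequence $(h_i)$ in $L^2(X)$.

\medskip\noindent\emph{The construction.}
Together with the other data we choose thin $\sigma$-algebras $\cA_k\subset\cB$, in such a way that the isomorphism $\psi_k$ of stage $k$ carries $L^2_0(\cA_k)$ into $L^2_0(\cA_{k+1})^{\otimes r_k}$. If $C$ is a union of cylinders of length $k$, we put
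$$
H^k_C=\bigotimes_{w\in W_k,\ [w]\subset C}L^2_0(\cA_k)\ \subset\ L^k_C,
$$
where the factor indexed by $w$ is placed in the coordinate $w$ of $X^{W_k}$. The condition on $\psi_k$ gives
\begin{equation}\label{eq:incr}
H^k_C\subset H^{k+1}_C.
\end{equation}

At the beginning of stage $k$ we have a thin $\sigma$-algebra $\cA'_k$, trivial for $k=0$. We obtain $\cA_k$ by adding finitely many sets to it, so that
\begin{equation}\label{eq:dense}
\operatorname{dist}\big(h_i,L^2(\cA_k^{\otimes W_k})\big)<2^{-k}\quad\text{for }i\leq k.
\end{equation}
Next we choose a countable dense subset of $H^k_C$ for every non-empty union $C$ of cylinders of length $k$. Its elements are called \emph{marked vectors of weight} $m(C)$. A \emph{task} consists of an integer $s\geq1$ and two finite non-empty sequences $(f_1,\dots,f_a)$, $(g_1,\dots,g_b)$ of marked vectors with different total weights. An automorphism \emph{fulfils} the task if the spectral measures computed with respect to it satisfy
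$$
\omega(\sigma_{f_1}\ast\dots\ast\sigma_{f_a},\ \sigma_{g_1}\ast\dots\ast\sigma_{g_b})<1/s.
$$
This is an open condition. We enumerate in the $k$-th list the countably many tasks which involve only vectors marked at stages $0,\dots,k$.

In Step 1, let $G_k$ be the set of those $S\in O_k$ for which $T_S$ fulfils the first $k$ tasks of each of the lists $0,\dots,k$. This set is open. To see that it is non-empty, use Theorem~\ref{th:TB} to find $S\in O_k$ isomorphic to $R$. By~\eqref{eq:incr}, a vector $f$ of weight $q$ marked at a stage not later than $k$ lies in some $L^k_C$ with $m(C)=q$. With respect to $T_S=S^{\times n_k}$ it therefore satisfies $\sigma_f\ll\rho^{\ast qn_k}$. The two convolutions occurring in a task are thus absolutely continuous with respect to different convolution powers of $\rho$. So they are mutually singular, and $S\in G_k$.

In Step 3, apply Lemma~\ref{lm:split1} to $O'_k$, $\cA_k$ and $r_k$. It gives $\psi_k$ and $\cA'_{k+1}$, and shows that $O_{k+1}\neq\emptyset$. Since $\cA_{k+1}$ will contain $\cA'_{k+1}$, the condition required of $\psi_k$ follows from~\eqref{eq:full}.

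Lemma~\ref{lm:limit} now yields a mixing automorphism $T\in O_0$ with a homogeneous splitting. It fulfils all the tasks.

\medskip\noindent\emph{Proof of (i).}
For a clopen set $C$ the spaces $L^k_C$ are defined for all large $k$, and they decrease with $k$. Put $L_C=\bigcap_kL^k_C$. These spaces are $U_T$-invariant, and by~\eqref{eq:dec} they are pairwise orthogonal. By~\eqref{eq:incr} we have $H^k_C\subset L_C$. Since $L^2(\cA_k^{\otimes W_k})=\bigoplus_CH^k_C$, condition~\eqref{eq:dense} implies that
\begin{equation}\label{eq:atomic}
L^2(X)=\bigoplus_{C\ \mathrm{clopen}}L_C,\qquad L_C=\overline{\bigcup_kH^k_C}.
\end{equation}

Let $\eta\in\Omega$, and let $f\in L^2_0(X)$ be measurable with respect to all $\cB_{\eta|k}$. If $C$ is a non-empty clopen set, then $C\not\subset[\eta|k]$ for large $k$. For such $k$ we have $f\perp L^k_C$, and so $f\perp L_C$. By~\eqref{eq:atomic}, $f=0$. Hence the splitting is infinitesimal, and $T$ is ID by Remark~\ref{re:id}. Finally, $T$ is an $n_k$-th Cartesian power for all $k$, and every $n$ divides some $n_k$.

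\medskip\noindent\emph{Proof of (ii).}
If $C$ and $C'$ are disjoint clopen sets, then $L^k_{C\cup C'}=L^k_C\otimes L^k_{C'}$ for large $k$. Passing to the strong limit of the orthogonal projections, we get
\begin{equation}\label{eq:tensor}
L_{C\cup C'}=L_C\otimes L_{C'}.
\end{equation}
For $w\in W_k$ let $\tau_k$ be the maximal spectral type of $U_T$ on $L_{[w]}$. By homogeneity it does not depend on $w$. It is non-zero because $H^{k+1}_{[w]}\neq\{0\}$, and it is continuous because $T$ is mixing. By~\eqref{eq:tensor}, $\tau_k\sim\tau_{k+1}^{\ast r_k}$. So for rational $q\geq0$ the type
$$
\sigma_q=\tau_k^{\ast qn_k}
$$
is the same for all $k$ such that $qn_k$ is an integer. Clearly $\sigma_p\ast\sigma_q\sim\sigma_{p+q}$. By~\eqref{eq:tensor} the type of $L_C$ is $\sigma_{m(C)}$. The numbers $m(C)$ are exactly the rationals in $[0,1]$, so the formula for $\sigma_T$ follows from~\eqref{eq:atomic}.

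It remains to show that $\tau_k^{\ast a}\perp\tau_k^{\ast b}$ for $a\neq b$. If $a=0$ or $b=0$, this follows from the continuity of $\tau_k$. Suppose that $a,b\geq1$, and fix $w\in W_k$. Let $F$ be the set of vectors marked in the spaces $H^l_{[w]}$, $l\geq k$. They all have weight $1/n_k$. By~\eqref{eq:atomic}, $F$ is dense in $L_{[w]}$, so $\tau_k\sim\sum_{f\in F}\sigma_f$. As $T$ fulfils all the tasks,
$$
\sigma_{f_1}\ast\dots\ast\sigma_{f_a}\perp\sigma_{g_1}\ast\dots\ast\sigma_{g_b}
\qquad\text{for all }f_i,g_j\in F.
$$
Since $F$ is countable, $\tau_k^{\ast a}\perp\tau_k^{\ast b}$.
\end{proof}

\begin{corollary}\label{co:factors}
Let $T$ be as in Theorem~\ref{th:mix} and let $n\geq1$. No non-trivial factor of $T^{\times n}$ has the group property. In particular, there is a mixing ID automorphism without the group property.
\end{corollary}
\begin{proof}
The maximal spectral type of $T^{\times n}$ is $\sigma_T^{\ast n}\sim\sum_{q\leq n}\sigma_q$. Let $\nu$ be the maximal spectral type of a non-trivial factor. It has a non-zero continuous part, so there are $q>0$ and a measure $\nu'\neq0$ with $\nu'\ll\nu$ and $\nu'\ll\sigma_q$. If $\nu\ast\nu\ll\nu$, then $\nu'^{\ast j}\ll\nu\ll\sigma_T^{\ast n}$ for all $j\geq1$. On the other hand $\nu'^{\ast j}\ll\sigma_{jq}$, and $\sigma_{jq}\perp\sigma_T^{\ast n}$ when $jq>n$. This is a contradiction.
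\end{proof}

\section{A rank one example with a continuous splitting}
By Proposition~\ref{pr:pos}, the splitting in Theorem~\ref{th:mix} cannot be continuous. We now show that continuity without homogeneity does not imply the group property either. This time a given function will depend only on a small proportion of the coordinates, but the sets of coordinates used by two functions will still intersect.

On $L^2(X^r)$ let $P_i$ be the identity minus integration in the $i$-th variable. On $L^2(X^r)\otimes L^2(X^r)$ consider the orthogonal projection
$$
N_r=\prod_{i=1}^r(\mathrm{Id}-P_i\otimes P_i).
$$

\begin{lemma}\label{lm:split2}
Let $O\subset\Aut$ be non-empty and open. There are isomorphisms $\psi^{(r)}\colon X^r\to X$ and automorphisms $S_r$, $r\geq2$, such that $\psi^{(r)}S_r^{\times r}(\psi^{(r)})^{-1}\in O$ and, for all $f,g\in L^2_0(X)$,
\begin{equation}\label{eq:two}
\max_{i\leq r}\big\|P_i(f\circ\psi^{(r)})\big\|\to0,\qquad
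\big\|N_r\big((f\circ\psi^{(r)})\otimes(g\circ\psi^{(r)})\big)\big\|\to0
\end{equation}
as $r\to\infty$.
\end{lemma}
\begin{proof}
Identify $X$ with $\T^{\Z}$ so that the shift $B$ belongs to $O$. Put $p=r^{-1/3}$. Let $Y_r$ be the space of sequences $(y_t,\xi_t)_{t\in\Z}$, where all the variables are independent, $y_t$ is uniform on $\T$, and $\xi_t\in\{0,1\}$ equals $1$ with probability $p$. Let $S_r$ be the shift on $Y_r$. Define $\pi_r\colon Y_r^r\to X$ by letting its $t$-th coordinate be
$$
\prod_{i=1}^ry_{i,t}^{\xi_{i,t}}\quad\text{if }\xi_{i,t}=1\text{ for some }i,\qquad\text{and}\qquad y_{1,t}\quad\text{otherwise.}
$$
These coordinates are independent and uniform, so $\pi_r$ is a factor map from $S_r^{\times r}$ to $B$.

We first prove~\eqref{eq:two} with $\pi_r$ in place of $\psi^{(r)}$. All the operators involved are contractions, so it is enough to consider non-trivial characters of $\T^{\Z}$. Let $\chi(x)=\prod_{t\in F}x_t^{a_t}$, where $a_t\neq0$ and $\#F=s\geq1$. Outside a set of measure at most $s(1-p)^r$, which tends to zero, $\chi\circ\pi_r$ coincides with $\varphi_\chi^{\otimes r}$, where
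$$
\varphi_\chi=\prod_{t\in F}y_t^{a_t\xi_t}.
$$
The function $\varphi_\chi$ has modulus one and mean $(1-p)^s$. So its variance $v_\chi=1-(1-p)^{2s}$ lies between $p$ and $2sp$. It follows that $\|P_i\varphi_\chi^{\otimes r}\|^2=v_\chi\to0$. For two non-trivial characters $\chi,\chi'$ we have
$$
\big\|N_r(\varphi_\chi^{\otimes r}\otimes\varphi_{\chi'}^{\otimes r})\big\|^2=(1-v_\chi v_{\chi'})^r\leq(1-p^2)^r\leq\exp(-r^{1/3})\to0.
$$

Now let $\cP$ be given by Lemma~\ref{lm:iso}, and choose finite algebras $\cA_r\supset\cP$ increasing to $\cB$. Apply that lemma to $\pi_r$ and $\cA_r$ to obtain $\psi^{(r)}$. Then
$$
\|f\circ\psi^{(r)}-f\circ\pi_r\|\leq2\|f-E(f|\cA_r)\|\to0
$$
for every $f\in L^2(X)$, which gives~\eqref{eq:two}. Finally we identify $Y_r$ with $X$.
\end{proof}

\begin{theorem}\label{th:rank}
Every non-empty open subset of $\Aut$ contains a weakly mixing automorphism of rank one which has a continuous splitting, and so is ID, but does not have the group property.
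\end{theorem}
\begin{proof}
We use setting (A), and take the given open set as $O_0$. Write the set of rank one automorphisms as $\bigcap_k\mathcal R_k$ and the set of weakly mixing automorphisms as $\bigcap_k\mathcal W_k$, with $\mathcal R_k$ and $\mathcal W_k$ open. Fix an orthonormal basis $(h_i)_{i\geq1}$ of $L^2(X)$. For every automorphism $T$ we represent its maximal spectral type by the measure $\sigma_T=\sum_i2^{-i}\sigma_{h_i}$, which depends weak$^*$ continuously on $T$. Fix also a unit vector $f\in L^2_0(X)$.

At the beginning of stage $k$ we can define the projection
$$
Q_k=\mathrm{Id}-\prod_{w\in W_k}(\mathrm{Id}-P_w\otimes P_w)
$$
on $L^2(X)\otimes L^2(X)$. Its range is $\bigoplus_{C\cap C'\neq\emptyset}L^k_C\otimes L^k_{C'}$. Put $u_k=Q_k(f\otimes f)$, so that $u_0=f\otimes f$. For an automorphism $T$ let $\alpha_k(T)$ be the spectral measure of $u_k$ with respect to $U_T\otimes U_T$.

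In Step 1 we take the open set
$$
G_k=\big\{\bS\in O_k\colon\ T_{\bS}\in\mathcal R_k\cap\mathcal W_k,\ \ \omega\big(\alpha_k(T_{\bS}),\sigma_{T_{\bS}}\big)<2^{-k}\big\}.
$$
We check that it is non-empty. By density of conjugacy classes, $O_k$ contains a family $\bS$ whose members are isomorphic to $R,R^2,\dots,R^{n_k}$, where $R$ is given by Theorem~\ref{th:JL}. Then $T_{\bS}$ is weakly mixing. Its maximal spectral type is the sum of $\delta_1$ and of the convolutions of the types $\rho_i$, $i\leq n_k$, in which no index is repeated. If $C\cap C'\neq\emptyset$, the type of $L^k_C\otimes L^k_{C'}$ is a convolution in which some index is repeated. Hence $\alpha_k(T_{\bS})\perp\sigma_{T_{\bS}}$. So the conditions other than $T_{\bS}\in\mathcal R_k$ define a non-empty open subset of $O_k$. This subset contains a family whose members are isomorphic to $p$-adic odometers for $n_k$ distinct primes $p$. Their product is an odometer and so has rank one. This family belongs to $G_k$.

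In Step 3, write $O'_k=\prod_wO_w$ and apply Lemma~\ref{lm:split2} to each $O_w$. For every $r\geq2$ this gives isomorphisms $\psi_w=\psi^{(r)}_w$ for which $O_{k+1}\neq\emptyset$. We claim that, as $r\to\infty$,
\begin{equation}\label{eq:claim}
\max_{w'\in W_{k+1}}\|P_{w'}h\|\to0\ \text{ for every }h\in L^2(X),\qquad Q_{k+1}\to Q_k\ \text{ strongly.}
\end{equation}
For product functions $h$ on $X^{W_k}$ the first assertion follows from~\eqref{eq:two}, and it extends to all $h$ by linearity and density. For the second, write
$$
L^2(X)\otimes L^2(X)=\bigotimes_{w\in W_k}\big(L^2(\cB_w)\otimes L^2(\cB_w)\big).
$$
Then $\mathrm{Id}-Q_{k+1}$ is the tensor product over $w$ of the projections $N_r$, transported by $\psi^{(r)}_w$. The $w$-th of them fixes $g\otimes1$ and $1\otimes g$ for all $g$. By~\eqref{eq:two} it tends strongly to zero on $L^2_0(\cB_w)\otimes L^2_0(\cB_w)$. So it tends strongly to $\mathrm{Id}-P_w\otimes P_w$, and~\eqref{eq:claim} follows. We choose $r_k=r$ so large that
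\begin{equation}\label{eq:choice}
\max_{w'\in W_{k+1}}\|P_{w'}h_i\|<2^{-k}\ \text{ for }i\leq k,\qquad \|u_{k+1}-u_k\|<2^{-k-2}.
\end{equation}

Let $T$ be given by Lemma~\ref{lm:limit}. It is weakly mixing and of rank one. By the first part of~\eqref{eq:choice}, $P_{\eta|k}\to0$ strongly for every $\eta\in\Omega$, so the splitting is continuous. By the second part, $u_k$ converges to a vector $u$ with $\|u\|\geq1/2$. Let $\alpha\neq0$ be the spectral measure of $u$ with respect to $U_T\otimes U_T$. Then $\alpha_k(T)\to\alpha$ in total variation. Each $Q_k$ commutes with $U_T\otimes U_T$, so $\alpha_k(T)\ll\sigma_f\ast\sigma_f$, and hence $\alpha\ll\sigma_T\ast\sigma_T$. But
$$
\omega(\alpha,\sigma_T)=\lim_k\omega(\alpha_k(T),\sigma_T)=0,
$$
so $\alpha\perp\sigma_T$. Therefore $T$ does not have the group property.
\end{proof}

\section{Disjointness from ID processes}
A real stationary process is \emph{infinitely divisible} if its law has convolution roots of all orders. By Maruyama's representation~\cite{Ma} and the ergodicity criteria in~\cite{RZ,Roy}, the system generated by an ergodic ID process is a factor of an ergodic product of a Gaussian system and a Poisson suspension. Either of the two may be trivial. Throughout this section $S$ denotes such an ergodic product, acting on a space $Y$.

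We recall the Fock space structure of $L^2(Y)$; see~\cite{Ja,LP}. Let $K=K_G\oplus L^2(Z,\nu)$, where $K_G$ is the complexified Gaussian space and $(Z,\nu)$ is the base of the suspension. Let $V$ be the unitary operator induced on $K$ by the dynamics. Then $L^2(Y)=\bigoplus_{d\geq0}\cH_d$, where $\cH_d$ is the image of the multiple integral $I_d\colon K^{\otimes d}\to L^2(Y)$. The map $I_d$ depends only on the symmetrization of its argument, it is $\sqrt{d!}$ times an isometry on symmetric tensors, and $U_SI_d=I_dV^{\otimes d}$. The operator $V$ has continuous spectrum, since an eigenvector $g$ would give a non-constant invariant function $I_2(g\otimes\bar g)$.

Let $K_0\subset K$ be the dense invariant subspace of the pairs $g=(g^G,g^P)$ such that $g^P$ is bounded and vanishes outside a set of finite measure. For $g\in K_0$,
\begin{equation}\label{eq:exp}
e(g):=\sum_{d\geq0}\frac{I_d(g^{\otimes d})}{d!}
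=\exp\Big(g^G-\frac12E\big((g^G)^2\big)-\int g^P\,d\nu\Big)\prod_z\big(1+g^P(z)\big),
\end{equation}
where $z$ runs over the points of the Poisson configuration. The functions $e(g)$ and $I_d(g^{\otimes d})$ have moments of all orders. Since $\langle e(g),e(g')\rangle=\exp\langle g,g'\rangle$, the map $e$ is uniformly continuous on bounded sets.

Let $\cH_d^0$ be the linear span of the functions $I_d(g^{\otimes d})$, $g\in K_0$. By polarization it is dense in $\cH_d$. For fixed $d,j\geq1$ the \emph{Wick product} $M\colon\cH_d^{\otimes j}\to\cH_{dj}$ is defined by
$$
M\big(I_d(a_1)\otimes\dots\otimes I_d(a_j)\big)=I_{dj}(a_1\otimes\dots\otimes a_j)
$$
for symmetric tensors $a_1,\dots,a_j$. It is bounded and intertwines $U_S^{\otimes j}$ with $U_S$.

\begin{lemma}\label{lm:wick}
For every $v\in\cH^0_d$,
$$
\lim_{N\to\infty}\frac1{N^j}\sum_{t\in\{1,\dots,N\}^j}\Big\|\prod_{l=1}^jU_S^{t_l}v-M\big(U_S^{t_1}v\otimes\dots\otimes U_S^{t_j}v\big)\Big\|_2=0.
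$$
\end{lemma}
\begin{proof}
By multilinearity we may replace the $l$-th copy of $v$ by $I_d(a_l^{\otimes d})$, where $a_l\in K_0$. Put $g_l=V^{t_l}a_l$ and
$$
\delta(t)=\sum_{l<l'}\Big(\big|E(g_l^Gg_{l'}^G)\big|+\int|g_l^P|\,|g_{l'}^P|\,d\nu\Big).
$$
Each term is the modulus of a fixed matrix coefficient of $V$ evaluated at $t_l-t_{l'}$. Since $V$ has continuous spectrum, the averages of $\delta(t)$ tend to zero.

Let $s_1,\dots,s_j\in\T$. By~\eqref{eq:exp},
$$
\prod_le(s_lg_l)=\exp(\beta)\ e\Big(\sum_ls_lg_l+(0,\gamma)\Big),
$$
where
$$
\gamma=\prod_l(1+s_lg^P_l)-1-\sum_ls_lg_l^P,\qquad
\beta=\sum_{l<l'}s_ls_{l'}E(g_l^Gg_{l'}^G)+\int\gamma\,d\nu.
$$
The functions $g_l^P$ are uniformly bounded, so $|\beta|+\|\gamma\|_2^2\leq c\,\delta(t)$, with $c$ independent of $s$ and $t$. Therefore
$$
\sup_{s\in\T^j}\Big\|\prod_le(s_lg_l)-e\Big(\sum_ls_lg_l\Big)\Big\|_2
$$
is bounded in $t$ and tends to zero with $\delta(t)$. Hence its averages tend to zero. The Fourier coefficient at $s_1^d\cdots s_j^d$ of the difference inside the norm is
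$$
\frac1{(d!)^j}\Big(\prod_lI_d(g_l^{\otimes d})-I_{dj}\big(g_1^{\otimes d}\otimes\dots\otimes g_j^{\otimes d}\big)\Big),
$$
and its norm does not exceed the above supremum. This proves the lemma.
\end{proof}

\begin{proposition}\label{pr:disj}
Let $T$ be ergodic. Suppose that the functions $f\in L^2_0(X)$ which satisfy $\sigma_f^{\ast j}\perp\sigma_T$ for some $j=j(f)\geq1$ span a dense subspace of $L^2_0(X)$. Then $T$ is disjoint from every system generated by an ergodic ID stationary process.
\end{proposition}
\begin{proof}
Disjointness passes to factors, and both $T$ and $S$ are ergodic. So it is enough to show that every ergodic joining $\lambda$ of $T$ and $S$ is the product measure. Let $\Phi\colon L^2(X)\to L^2(Y)$ be the conditional expectation operator defined by $\lambda$. Suppose that $\lambda$ is not the product measure. Then $\Phi f\neq0$ for some $f\in L^2_0(X)$ with $\sigma_f^{\ast j}\perp\sigma_T$.

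Let $u\neq0$ be the projection of $\Phi f$ on some $\cH_d$, $d\geq1$. Then $\sigma_u\ll\sigma_f$. Also $\Phi^*u\neq0$, because $\langle\Phi f,u\rangle=\|u\|^2$. Choose $h\in L^\infty(X)$ with $|h|\leq1$ and $\int h\otimes u\,d\lambda\neq0$.

For all $t_1,\dots,t_j$, the spectral measure of $M(U_S^{t_1}u\otimes\dots\otimes U_S^{t_j}u)$ is absolutely continuous with respect to $\sigma_u^{\ast j}$, and so is singular to $\sigma_T$. Thus
\begin{equation}\label{eq:kill}
\Phi^*M\big(U_S^{t_1}u\otimes\dots\otimes U_S^{t_j}u\big)=0.
\end{equation}
For $v\in\cH_d^0$ put
$$
A_N=\int\Big(\frac1N\sum_{t=1}^NU_T^th\otimes U_S^tv\Big)^jd\lambda
=\frac1{N^j}\sum_{t_1,\dots,t_j=1}^N\int\Big(\prod_lU_T^{t_l}h\Big)\otimes\Big(\prod_lU_S^{t_l}v\Big)\,d\lambda.
$$
By the ergodic theorem in $L^j(\lambda)$, $A_N\to(\int h\otimes v\,d\lambda)^j$. In the last sum, replace $\prod_lU_S^{t_l}v$ by the corresponding Wick product, and then replace $v$ by $u$. By Lemma~\ref{lm:wick} the first replacement changes $A_N$ by $o(1)$. The second changes it by at most $\|M\|\,\|v^{\otimes j}-u^{\otimes j}\|$. By~\eqref{eq:kill} the result is zero. Hence
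$$
\Big|\int h\otimes v\,d\lambda\Big|^j\leq\|M\|\,\|v^{\otimes j}-u^{\otimes j}\|.
$$
Letting $v\to u$, we get $\int h\otimes u\,d\lambda=0$, a contradiction.
\end{proof}

\begin{corollary}
The mixing ID automorphisms of Theorem~\ref{th:mix} are disjoint from all ergodic Gaussian systems, all ergodic Poisson suspensions and all systems generated by ergodic ID stationary processes.
\end{corollary}
\begin{proof}
By~\eqref{eq:atomic}, the spaces $L_C$ with $C\neq\emptyset$ span a dense subspace of $L^2_0(X)$. If $f\in L_C$ and $jm(C)>1$, then $\sigma_f^{\ast j}\ll\sigma_{jm(C)}\perp\sigma_T$. So Proposition~\ref{pr:disj} applies. Its proof gives disjointness from $S$ itself, which covers Gaussian systems and Poisson suspensions.
\end{proof}

\end{document}
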